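\documentclass[a4paper,11pt,reqno]{article}
\usepackage[body=17cm,top=3cm,bottom=4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\1}{\mathbf 1}
\newcommand{\LL}{\mathscr L}
\newcommand{\CA}{\mathscr A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\Hrw}{(H$_{\mathrm{rw}}$)}
\newcommand{\Htail}{(H$_{\mathrm{tail}}$)}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\tp}{top}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Sharp tail conditions in the invariance principle for the\\ parabolic Anderson model in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
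\maketitle

\begin{abstract}
We determine exactly which i.i.d.\ potentials make the weakly coupled lattice parabolic Anderson model converge locally uniformly to the continuous model. The answer is given in dimensions two and three, on the torus and on the whole lattice. On the torus the critical number of moments is $2$ (with a logarithmic correction) and $6$, respectively. On the whole lattice it doubles for the upper tail. The proof combines an obstacle problem for the logarithm of a positive solution with a concentration inequality.
\end{abstract}

\section{Introduction}

The lattice parabolic Anderson model (PAM) with small potential is the equation
\begin{equation}\label{eq:lattice}
 \partial_t v(t,i)=\Delta_\rw v(t,i)+\beta_N\eta(i)v(t,i),\qquad \beta_N=N^{d/2-2},
\end{equation}
where $\Delta_\rw$ generates a symmetric random walk on $\Z^d$ and the $\eta(i)$ are i.i.d. With this coupling the potential looks like a white noise $\xi$ on the spatial scale $N$. For $d=2,3$ one therefore expects that $u_N(t,x)=e^{-tc_N}v(N^2t,Nx)$ converges, for suitable constants $c_N$, to the solution of the renormalized equation
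\begin{equation}\label{eq:cont}
 \partial_t u=\Delta u+u(\xi-\infty).
\end{equation}
Chouk, Gairing and Perkowski~\cite{CGP} proved this on the two-dimensional torus for potentials with $p>6$ moments. In their introduction they suggest that $d/(2-d/2)+\delta$ moments should suffice, that is, $2+\delta$ for $d=2$ and $6+\delta$ for $d=3$. Martin and Perkowski~\cite{MP} proved convergence on $\Z^2$, also for a nonlinear version of~\eqref{eq:lattice}, assuming $p>14$ moments.

Two obstructions are easy to see. Up to time $N^2$ the walk spends at its starting point a time of order $\ell_N$, where $\ell_N\simeq\log N$ for $d=2$ and $\ell_N=1$ for $d=3$. So one site with $\beta_N\ell_N|\eta(i)|\gtrsim1$ changes the solution near $i$ by a factor of order one, and there should be no such site among $N^d$. On the infinite lattice the walk can moreover travel a distance $N^2$ at a cost $e^{-CN^2}$. This pays off if it finds a site where $\beta_N\eta(i)$ is a large constant, so there should be no such site among $N^{2d}$.

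\medskip
Our main results, Theorems~\ref{thm:main} and~\ref{thm:whole}, say that there is no other obstruction. The following conditions are \emph{necessary and sufficient} for locally uniform convergence, with no further assumption on the law of $\eta$.
\[
\begin{array}{c|c|c}
 &\text{torus}&\text{whole lattice: in addition}\\ \hline
 d=2&\P(|\eta|>s)=o\big((s\log s)^{-2}\big)&\P(\eta>s)=o(s^{-4})\\
 d=3&\P(|\eta|>s)=o(s^{-6})&\P(\eta>s)=o(s^{-12})
\end{array}
\]
Thus the prediction of~\cite{CGP} is correct on the torus, and on $\Z^d$ the exponent must be doubled. On the torus the walk needs only a finite variance. If the variance of $\eta$ is finite and its upper tail violates the torus condition, then even the logarithm of the total mass cannot be renormalized (Proposition~\ref{prop:mass}). For $d=2$ we also treat the martingale potentials of~\cite{CGP} under the sharp tail condition, and we identify $c_N$ explicitly (Theorem~\ref{thm:mart}).

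Two questions are not settled here. We do not compute $c_N$ for $d=3$. And we do not decide whether the condition on the \emph{lower} tail can be relaxed if one asks only for convergence in a weak topology.

\medskip
Equation~\eqref{eq:cont} was constructed in~\cite{GIP,H,HL2,HL3}, and the operator $\Delta+\xi-\infty$ in~\cite{AC,L}. We know of no earlier invariance principle for~\eqref{eq:lattice} in $d=3$. Erhard and Hairer~\cite{EH} treat a three-dimensional model whose potential is an exclusion process. For the much weaker coupling $N^{-2}$, where the limit is deterministic, nearly optimal moment conditions were found in~\cite{BFK}.

The proofs in~\cite{CGP,MP} bound polynomials of the noise in H\"older spaces, and this costs moments. We work with the solution itself. We solve $e^{-h}\Delta e^h+\xi=a+\lambda h$ under the constraint $|h|\le b$ and choose the constant $a$ so that $h$ is centered. The constraint gives deterministic bounds on the influence of each site, so $h$ is concentrated. An induction on $\lambda$ then shows that the constraint is inactive with high probability.

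Several of the ingredients are borrowed. The exponential transform is used for the PAM in~\cite{HL2}, and for quadratic forms in~\cite{MvZ,MO}. Bounding fluctuations by a spectral gap inequality, while renormalization takes care of the mean, is the strategy applied to models of regularity structures in~\cite{LOTT,HS}. The massive term $\lambda h$ and the control of sensitivities by Green functions come from homogenization; see~\cite{GO}.

\medskip
Section~\ref{sec:setup} contains the assumptions and the main theorem, and Section~\ref{sec:linear} the linear estimates. We prove the a priori bounds in Section~\ref{sec:apriori}, convergence in Section~\ref{sec:conv}, and necessity in Section~\ref{sec:nec}. Section~\ref{sec:whole} treats the whole lattice and Section~\ref{sec:mart} martingale potentials.

\section{Mathematical set up}\label{sec:setup}

Throughout, $d\in\{2,3\}$ and $\eps=1/N$. For $d=2$ we put
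\[
 \ell(s)=1+\log s,\quad \phi_d(s)=(s\log s)^{-2},\quad p_d=2,
\]
and for $d=3$ we put $\ell(s)=1$, $\phi_d(s)=s^{-6}$, $p_d=6$. Write $\ell_N=\ell(N)$. The first of the following hypotheses is always in force.
\begin{description}
\item[\Hrw] $\Delta_\rw f(i)=\sum_{e\ne0}\kappa(e)(f(i+e)-f(i))$, where $\kappa\ge0$ is even, positive on the unit vectors, and $\sum_e\kappa(e)e_je_k=2\delta_{jk}$.
\item[\Htail] $\P(|\eta|>s)=o(\phi_d(s))$ as $s\to\infty$.
\end{description}
Hypothesis \Htail{} is equivalent to $N^d\P(\beta_N\ell_N|\eta|>a)\to0$ for all $a>0$. It also gives $N^d\P(\beta_N\ell_N|\eta|>a)\lesssim a^{-p_d}\log^2(2/a)$ for $a\le1$. By dominated convergence,
\begin{equation}\label{eq:trunc}
 N^d\,\E\big[(\beta_N\ell_N|\eta|\wedge1)^p\big]\to0\qquad\text{for all }p>p_d .
\end{equation}
If $\eta$ has finite variance, as it does under \Htail, we subtract its mean, which only changes $c_N$, and we let $\xi$ have the same variance as $\eta$. The variance affects only implicit constants, and we take it to be $1$.

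For an integer $R\ge1$ let $\T_R=(\R/R\Z)^d$ and $\T_R^N=(\eps\Z/R\Z)^d$. Norms $\|\cdot\|_p$, integrals $\langle\cdot\rangle$ and kernels refer to the measure $\eps^d\sum_x\delta_x$. Let $\Delta_N$ be $N^2\Delta_\rw$ transported to the lattice of mesh $\eps$, and let $\xi_N(x)=N^{d/2}\eta(Nx)$. Then
\[
 u_N(t)=e^{t(\CA_N-c_N)}u_N^0,\qquad \CA_N=\Delta_N+\xi_N .
\]
Lattice functions are interpolated multilinearly in statements about uniform convergence. In statements about $L^2$ they are extended as step functions, and resolvents and semigroups are set to zero on the orthogonal complement. We view $\xi_N$ as a measure. For a self-adjoint operator $A$ bounded above, with compact resolvent, put $\tp A=\sup\sigma(A)$ and
\[
 J(A)=\big((i-A)^{-1},\ \tp A\big).
\]
In the norm topology, convergence of $J(A)$ implies that of each eigenvalue and of $e^{tA}$ for $t>0$.

We use the following facts about the continuous model. Fix a smooth even probability density $\rho$ supported in the unit ball, and let $\xi_\delta=\rho_\delta*\xi$ with $\rho_\delta=\delta^{-d}\rho(\cdot/\delta)$. There are constants $c^{(\delta)}$, the same for all tori and for $\R^d$, such that the following holds as $\delta\to0$.
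\begin{itemize}
\item On $\T_R$ the eigenvalues and eigenspaces of $\Delta+\xi_\delta-c^{(\delta)}$ converge in probability to those of a self-adjoint operator $\CA$ that is bounded above and has compact resolvent \cite[Theorem~1]{L}. Hence $J(\Delta+\xi_\delta-c^{(\delta)})\to J(\CA)$. The solution of~\eqref{eq:cont} is $u(t)=e^{t\CA}u^0$.
\item On $\R^d$, for bounded continuous $u^0$, the solutions with potential $\xi_\delta-c^{(\delta)}$ converge in probability, locally uniformly on $(0,\infty)\times\R^d$, to the solution of~\eqref{eq:cont} \cite{HL2,HL3}.
\end{itemize}

\begin{theorem}\label{thm:main}
Let the $\eta(i)$ be i.i.d.\ with an arbitrary non-degenerate law. On $\T_R$ the following are equivalent.
\begin{enumerate}
\item[(a)] \Htail{} holds.
\item[(b)] For some constants $c_N$ and some $T>0$, the solutions with $u_N^0=1$ are tight in $C([0,T]\times\T_R)$.
\item[(c)] The variance of $\eta$ is finite, and there are constants $c_N$ such that, jointly in distribution with $\xi_N\Rightarrow\xi$:
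\begin{itemize}
\item $J(\CA_N-c_N)\Rightarrow J(\CA)$;
\item the kernel of $e^{t(\CA_N-c_N)}$ converges to that of $e^{t\CA}$, locally uniformly on $(0,\infty)\times\T_R\times\T_R$;
\item $u_N\Rightarrow u$ in $C([0,T]\times\T_R)$ for all $T$, whenever $u^0_N\to u^0$ uniformly.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:resolvent} and~\ref{prop:uniform} show that (a) implies (c), which contains (b). Proposition~\ref{prop:nec} shows that (b) implies (a).
\end{proof}

\section{Estimates for the discrete operators}\label{sec:linear}

We work on $\T_R^N$. Implicit constants in this section and the next are independent of $N$, $R$ and $\lambda$. Let $\nabla_ef=\eps^{-1}(f(\cdot+\eps e)-f)$, and let $\nabla f$ collect these differences for the unit vectors. Then $\|\nabla_ef\|_q\lesssim|e|\|\nabla f\|_q$. For a function $h$ we write $\psi=e^h$ and
\[
 \LL_hf(x)=\eps^{-2}\sum_e\kappa(e)\frac{\psi(x+\eps e)}{\psi(x)}\big(f(x+\eps e)-f(x)\big).
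\]
Direct computation gives
\begin{equation}\label{eq:doob}
 \frac{\Delta_N(\psi f)}{\psi}=\LL_hf+\frac{\Delta_N\psi}{\psi}f,\qquad
 -\langle\psi^2g\LL_hf\rangle=\frac12\sum_e\kappa(e)\big\langle\psi\,\psi(\cdot+\eps e)\nabla_ef\nabla_eg\big\rangle .
\end{equation}
Let $Y$ be the Markov chain generated by $\LL_h$, with law $P^h_x$ and kernel $p_t$, and let $K^h_\lambda=(\lambda-\LL_h)^{-1}$.

\begin{lemma}\label{lem:green}
Let $\|h\|_\infty\le1$ and $\frac12\le\lambda\le N^2$.
\begin{enumerate}
\item[(i)] $p_t(x,y)\lesssim\bar p(t):=1+(t\vee\eps^2)^{-d/2}$ and $P_x^h(|Y_t-x|\ge r)\lesssim t/r^2$.
\item[(ii)] $\|K^h_\lambda\|_{L^r\to L^\infty}\lesssim\lambda^{d/(2r)-1}$ for $r>d/2$.
\item[(iii)] There is an even function $g_\lambda$, independent of $h$, with $K^h_{\lambda/2}(x,y)\le g_\lambda(x-y)$ for $\lambda\ge1$. For $p_d<p<\infty$ it satisfies
\[
 \|g_\lambda\|_2\lesssim\lambda^{d/4-1},\qquad
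 \eps^{d-2}\|g_\lambda\|_p\lesssim\begin{cases}\lambda^{-1/p},&d=2,\\ \eps^{3/p},&d=3,\end{cases}\qquad
 \eps^{d-2}\|g_\lambda\|_\infty\lesssim\ell_N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:doob} the Dirichlet form is comparable to $\|\nabla f\|_2^2$. Nash's inequality and the trivial bound $p_t\le\eps^{-d}$ give $p_t\lesssim\bar p(t)$. Together with $\langle p_t(x,\cdot)\rangle=1$ this gives (ii).

The displacement bound is trivial if $r\le9\eps$, because the jump rate is $O(\eps^{-2})$. Otherwise put $\varrho=r/9$; we may assume $t\le e^{-3}\varrho^2$. Lift $Y$ to $\eps\Z^d$. Jumps longer than $\varrho$ occur at rate $O(\varrho^{-2})$, so we may suppress them. For the resulting chain, Davies' method \cite[Theorem~3.25]{CKS} bounds the kernel by
\[
 Ct^{-d/2}\exp\big(-s|x-y|+Cts^2e^{2s\varrho}\big),\qquad s\ge0 .
\]
The choice $s=(3\varrho)^{-1}\log(\varrho^2/t)$ gives $Ct^{-d/2}(t/\varrho^2)^{|x-y|/(3\varrho)}$. Its integral over $|x-y|\ge9\varrho$ is $\lesssim(t/\varrho^2)^{3-d/2}\le t/\varrho^2$. This proves (i).

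At time $t/2$, a path from $x$ to $y$ is at distance at least $|x-y|/2$ from one of its end points. So reversibility and (i) give $p_t(x,y)\lesssim\bar p(t)\min(1,t/|x-y|^2)$. Put
\[
 g_\lambda(z)=C\int_0^\infty e^{-\lambda t/2}\,\bar p(t)\min(1,t/|z|^2)\dd t .
\]
Since $\|\min(1,t/|\cdot|^2)\|_p\lesssim(t\vee\eps^2)^{d/(2p)}$ for $2\le p\le\infty$, (iii) follows by integration in $t$.
\end{proof}

The next lemma is a perturbation argument in the manner of Meyers~\cite{Me}. Put $\tilde K^h_\lambda=(\lambda-\lambda h-\LL_h)^{-1}$.

\begin{lemma}\label{lem:meyers}
There is $b\in(0,\frac14]$ such that for $\|h\|_\infty,\|h'\|_\infty\le b$ and $1\le\lambda\le N^2$:
\begin{enumerate}
\item[(i)] $\|K^h_\lambda-K^{h'}_\lambda\|_{L^2\to L^\infty}+\|\tilde K^h_\lambda-\tilde K^{h'}_\lambda\|_{L^2\to L^\infty}\lesssim\lambda^{-1/6}\|h-h'\|_{20}$;
\item[(ii)] $\|K^h_\lambda f\|_{C^{1/4}}\le C_\lambda\|f\|_2$;
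\item[(iii)] $\|K^h_\lambda(0,\cdot+z)-K^h_\lambda(0,\cdot)\|_2\le C_\lambda\big(|z|^{1/4}+\|h(\cdot+z)-h\|_\infty\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_q$ have the norm $\|\nabla f\|_q+\lambda^{1/2}\|f\|_q$, and let $W_q^{-1}$ be the dual of $W_{q'}$. The symbol $\omega(\theta)=\sum_e\kappa(e)(1-\cos e\cdot\theta)$ satisfies $\omega\simeq|\theta|^2$, $|\partial\omega|\lesssim|\theta|$ and $|\partial^2\omega|\lesssim1$ on $[-\pi,\pi]^d$. For $d\le3$ the H\"ormander--Mikhlin theorem requires only two derivatives. Together with transference to the discrete torus (see~\cite{Gr}), it shows that $(\lambda-\Delta_N)^{-1}\colon W_q^{-1}\to W_q$ is uniformly bounded for each $1<q<\infty$.

Let $B_h$ be either $\psi^2(\lambda-\LL_h)$ or $\psi^2(\lambda-\lambda h-\LL_h)$. By~\eqref{eq:doob} and H\"older's inequality,
\[
 \|B_h-B_0\|_{W_q\to W_q^{-1}}\lesssim b,\qquad\|B_h-B_{h'}\|_{W_5\to W_4^{-1}}\lesssim\|h-h'\|_{20}.
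\]
For small $b$ a Neumann series therefore bounds $B_h^{-1}\colon W_q^{-1}\to W_q$ for $q\in\{\frac43,4,5\}$. The Sobolev inequalities give
\[
 \|f\|_\infty\lesssim\lambda^{d/8-1/2}\|f\|_{W_4},\qquad\|f\|_{W_5^{-1}}\lesssim\lambda^{3d/20-1/2}\|f\|_2 .
\]
The differences in (i) equal
\[
 B_h^{-1}(B_{h'}-B_h)B_{h'}^{-1}\psi'^2+B_h^{-1}(\psi^2-\psi'^2).
\]
Both terms have norm $\lesssim\lambda^{11d/40-1}\|h-h'\|_{20}$. For the second one use Lemma~\ref{lem:green}(ii) with $r=20/11$ and $\tilde K^h_\lambda\le K^h_{\lambda/2}$. This proves (i).

Part (ii) follows from $L^2\subset W_4^{-1}$ and $W_4\subset C^{1/4}$. For (iii), note that $K^h_\lambda(0,\cdot)=\psi^2G$ with $G=B_h^{-1}\delta_0$ bounded in $W_{4/3}$. Interpolation between $L^{4/3}$ and $L^{12/5}$ gives $\|G(\cdot+z)-G\|_2\le C_\lambda|z|^{1/4}$.
\end{proof}

We fix this $b$. We also need a moment inequality for a function $Z$ of finitely many independent variables. Let $\E_y$ and $\var_y$ act on the variable with index $y$ only. For $p\ge2$,
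\begin{equation}\label{eq:ES}
 \|Z-\E Z\|_{L^p(\P)}\lesssim\Big\|\sum_y\var_yZ\Big\|_{L^{p/2}(\P)}^{1/2}+\Big(\sum_y\E|Z-\E_yZ|^p\Big)^{1/p}.
\end{equation}
Indeed, the martingale differences $d_y=\E[Z-\E_yZ\,|\,\mathcal F_y]$ satisfy $\E[d_y^2|\mathcal F_{y-1}]\le\E[\var_yZ|\mathcal F_{y-1}]$. Apply the Burkholder--Rosenthal inequality and then the dual Doob inequality \cite[Theorems~21.1 and~20.1]{Bu}.

\section{A priori bounds}\label{sec:apriori}

\subsection{An obstacle problem}

Given $V\colon\T_R^N\to\R$ and $\lambda>0$, put $F(h)=-e^{-h}\Delta_Ne^h+\lambda h-V$. We look for $h\colon\T^N_R\to[-b,b]$ such that
\begin{equation}\label{eq:obstacle}
 F(h)\le0\ \text{ on }\{h>-b\},\qquad F(h)\ge0\ \text{ on }\{h<b\}.
\end{equation}

\begin{lemma}\label{lem:comp}
Problem~\eqref{eq:obstacle} has a unique solution $h[\lambda,V]$. If $h=h[\lambda,V]$ and $\tilde h=h[\lambda,\tilde V]$, then
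\[
 (\tilde h-h)_\pm\le4K^h_{\lambda/2}(\tilde V-V)_\pm .
\]
\end{lemma}

\begin{proof}
Solutions are the fixed points of $h\mapsto((h-F(h))\wedge b)\vee(-b)$, so they exist by Brouwer's theorem. Let $h,\tilde h$ be solutions for $V,\tilde V$, and put $\varphi=e^{\tilde h-h}\in[\frac12,2]$. On $\{\varphi>1\}$ we have $\tilde h>-b$ and $h<b$. So \eqref{eq:obstacle} and~\eqref{eq:doob} give
\[
 -\LL_h\varphi+\lambda\varphi\log\varphi\le\varphi(\tilde V-V)
\]
there, and the reverse inequality holds on $\{\varphi<1\}$. Since $|\varphi\log\varphi|\ge\frac12|\varphi-1|$, each of the functions $f=\pm(\varphi-1)$ satisfies $(\lambda/2-\LL_h)f\le2(\tilde V-V)_\pm$ on $\{f>0\}$. The maximum principle and $|\log\varphi|\le2|\varphi-1|$ give the estimate, and hence uniqueness.
\end{proof}

\subsection{Concentration and induction on scales}

Let $(\zeta_x)_{x\in\T_R^N}$ be i.i.d.\ and bounded, with $\E\zeta^2\le1$. Let $\pi$ be an even probability vector on $\T^N_R$, and put
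\[
 V=N^{d/2}\sum_z\pi(z)\zeta_{\cdot-z},\qquad\theta_p=\big(N^d\,\E|\beta_N\zeta|^p\big)^{1/p}.
\]
From now on $\lambda$ and $\mu$ are powers of $4$ in $[1,N^2]$. By Lemma~\ref{lem:comp}, $a\mapsto\E h[\mu,V-a](0)$ is continuous, and it tends to $\mp b$ as $a\to\pm\infty$. Choose a zero $a_\mu$ and put $h_\mu=h[\mu,V-a_\mu]$. This field is stationary and centered. For $p>p_d$ define
\[
 S_\mu=\mu^{d/(2p)}\|h_\mu\|_p,\qquad\Sigma_\lambda=\sum_{\mu\ge\lambda}S_\mu,\qquad\gamma_p=1-\frac d4-\frac d{2p}>0 .
\]

\begin{proposition}\label{prop:apriori}
Uniformly in $\pi$ and in the law of $\zeta$,
\begin{equation}\label{eq:Sigma}
 \|\Sigma_\lambda\|_{L^p(\P)}\lesssim R^{d/p}\big(\lambda^{-\gamma_p}+\theta_p\,\ell(N/\sqrt\lambda)\big).
\end{equation}
There is a constant $C_*$ such that on the event $\Omega_\lambda=\{4C_*\Sigma_\lambda\le b\}$ we have, for all $\mu\ge\lambda$,
\begin{gather}
 \|h_\mu\|_\infty\le C_*\Sigma_\mu\le b/4,\qquad\Delta_N+V-a_\mu=e^{h_\mu}(\LL_{h_\mu}+\mu h_\mu)e^{-h_\mu},\label{eq:conj}\\
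 |h_\lambda(x)-h_\lambda(x')|\le2C_*\Sigma_\mu+C_R\,\mu|x-x'|^{1/4}.\label{eq:modulus}
\end{gather}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:comp} and~\ref{lem:green}, changing $\zeta_y$ by $s$ changes $h_\mu(0)$ by at most $4\eps^{d/2}|s|(\pi*g_\mu)(y)$, whatever the other variables are. Convolution with $\pi$ does not increase any $L^p$ norm, so~\eqref{eq:ES} gives
\begin{equation}\label{eq:point}
 \|h_\mu(0)\|_{L^p(\P)}\lesssim\|g_\mu\|_2+\eps^{d-2}\|g_\mu\|_p\,\theta_p .
\end{equation}
Hence $\|S_\mu\|_{L^p(\P)}\lesssim R^{d/p}(\mu^{-\gamma_p}+\theta_p)$ for $d=2$. For $d=3$ the term $\theta_p$ carries the additional factor $(\eps^2\mu)^{3/(2p)}$. Summing over $\mu$ proves~\eqref{eq:Sigma}.

The rest is deterministic. We prove the first bound in~\eqref{eq:conj} by downward induction on $\mu$. For the largest $\mu$ we have $\|h_\mu\|_\infty\le\eps^{-d/p}\|h_\mu\|_p\le2S_\mu$.

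Suppose the bound holds for $4\mu$, and let $\hat h=h[\mu,V-a_{4\mu}]$. Since $h_{4\mu}=h[\mu,V-a_{4\mu}-3\mu h_{4\mu}]$, Lemmas~\ref{lem:comp} and~\ref{lem:green}(ii) give
\[
 \|\hat h-h_{4\mu}\|_\infty\le C_1S_{4\mu}.
\]
Take $C_*=4+2C_1$. Then $\|\hat h\|_\infty\le b/2$, so $\hat h$ does not touch the obstacles. Consequently $h[\mu,V-a_{4\mu}+\mu s]=\hat h+s$ for $|s|\le b/2$, and the left side is monotone in $s$ on all of $\R$. For $s=(a_{4\mu}-a_\mu)/\mu$ it equals $h_\mu$. Since the torus has volume at least $1$,
\[
 |s|\wedge\frac b2\le\min_x|h_\mu(x)-\hat h(x)|\le S_\mu+(1+C_1)S_{4\mu}<\frac b2 .
\]
Thus $h_\mu=\hat h+s$ and $\|h_\mu-h_{4\mu}\|_\infty\le S_\mu+(1+2C_1)S_{4\mu}$. Summing these increments closes the induction. We also obtain $|a_{4\mu}-a_\mu|\le\mu$.

As $|h_\mu|<b$, there is equality in~\eqref{eq:obstacle}. By~\eqref{eq:doob} this is the operator identity in~\eqref{eq:conj}. Finally, $\varphi=e^{h_\lambda-h_\mu}$ satisfies
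\[
 \LL_{h_\mu}\varphi=\varphi\,(\lambda h_\lambda-\mu h_\mu+a_\lambda-a_\mu)=O(\mu).
\]
Lemma~\ref{lem:meyers}(ii) gives $\|\varphi\|_{C^{1/4}}\le C_R\mu$, and~\eqref{eq:modulus} follows.
\end{proof}

\section{Convergence on the torus}\label{sec:conv}

Assume \Htail{} and fix $R$, on which constants may now depend. Choose $\tau_N\to0$ so slowly that $N^d\P(\beta_N\ell_N|\eta|>\tau_N)\to0$, and put $\zeta=\eta\1_{\{\beta_N\ell_N|\eta|\le\tau_N\}}$. By~\eqref{eq:trunc}, $\ell_N\theta_p\to0$ for all $p>p_d$.

We apply Section~\ref{sec:apriori} twice. The choice $\pi=\delta_0$ gives a potential $V$ that equals $\xi_N$ with probability tending to one. The choice $\pi=\pi_\delta$, proportional to the restriction of $\rho_\delta$ to the lattice, gives a potential $V'$; we put primes on the corresponding objects. Fix $p\ge20$ with $p\gamma_p\ge80$, and let $\Omega=\Omega_\lambda\cap\Omega'_\lambda$. Then for every $\delta$
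\begin{equation}\label{eq:bad}
 \limsup_N\P(\Omega^c)\lesssim\lambda^{-80}.
\end{equation}

\subsection{Comparison with the mollified potential}

\begin{lemma}\label{lem:contraction}
For all large $\lambda$, the difference $D=h_\lambda-h'_\lambda$ satisfies
\[
 \limsup_{\delta\to0}\limsup_{N\to\infty}\|D(0)\|_{L^{20}(\P)}\lesssim\lambda^{-4}.
\]
\end{lemma}

\begin{proof}
We drop the index $\lambda$ on $h,h'$ and put $\bar g=g_\lambda+\pi_\delta*g_\lambda$. As in the proof of~\eqref{eq:point}, we always have $\sum_y\var_yD(0)\lesssim\|\bar g\|_2^2\lesssim1$, and the last term of~\eqref{eq:ES} for $Z=D(0)$ is $O(\theta_{20})=o(1)$. We improve the first bound on $\Omega$.

Replace $\zeta_y$ by another possible value $s$. This changes $V$ by a function $U$, and $h$ into $\tilde h$. By Lemma~\ref{lem:comp},
\[
 |\tilde h-h|\le4K^h_{\lambda/2}|U|\lesssim\eps^{d/2}\|g_\lambda\|_\infty|s-\zeta_y|\lesssim\tau_N .
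\]
So on $\Omega$, for large $N$, neither $h$ nor $\tilde h$ touches the obstacles. Hence $\varphi=e^{\tilde h-h}$ solves
\[
 (\lambda-\LL_h)(\varphi-1)=\varphi U-\lambda(\varphi\log\varphi-\varphi+1).
\]
The last bracket is $O(\tau_NK^h_{\lambda/2}|U|)$, and $\lambda K^h_\lambda K^h_{\lambda/2}\le2K^h_{\lambda/2}$. Therefore
\[
 \tilde h-h=K^h_\lambda U+O(\tau_NK^h_{\lambda/2}|U|).
\]
The same argument applies to $h'$. So $D(0)$ changes by
\[
 \eps^{d/2}(s-\zeta_y)\big(k(y)+O(\tau_N\bar g(y))\big),\qquad k=K^h_\lambda(0,\cdot)-\pi_\delta*K^{h'}_\lambda(0,\cdot),
\]
and $k$ does not depend on $s$. Taking the variance in $s$, we find on $\Omega$
\[
 \sum_y\var_yD(0)\lesssim\|k\|_2^2+\tau_N^2\big\langle\bar g^2(1+\zeta^2)\big\rangle .
\]
By Rosenthal's inequality the last integral has $L^{10}(\P)$ norm $\lesssim1+\theta_{20}^2$. By Lemma~\ref{lem:meyers},
\[
 \|k\|_2\le C\lambda^{-1/6}\|D\|_{20}+C_\lambda\Big(\delta^{1/4}+\sup_{|z|\le\delta}\|h'(\cdot+z)-h'\|_\infty\Big).
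\]
Let $r_{N,\delta}$ be the $L^{20}(\P)$ norm of the second summand restricted to $\Omega$. By~\eqref{eq:modulus} and~\eqref{eq:Sigma},
\[
 \limsup_{\delta\to0}\limsup_N r_{N,\delta}\le C_\lambda\mu^{-\gamma_p}\quad\text{for every }\mu\ge\lambda,
\]
so this limit is zero. Now $D$ is stationary and centered, and~\eqref{eq:ES} yields
\[
 \|D(0)\|_{L^{20}(\P)}\le C\lambda^{-1/6}\|D(0)\|_{L^{20}(\P)}+C\,\P(\Omega^c)^{1/20}+Cr_{N,\delta}+o(1).
\]
For large $\lambda$ the first term on the right can be absorbed, and~\eqref{eq:bad} finishes the proof.
\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{prop:resolvent}
There are constants $c_N$ such that $(\xi_N,J(\CA_N-c_N))\Rightarrow(\xi,J(\CA))$, the first component in $H^{-2}$.
\end{proposition}

\begin{proof}
Take $\lambda$ large, then $\delta$ small, then $N$ large. For fixed $\delta$, the central limit theorem gives $(\xi_N,V')\Rightarrow(\xi,\xi_\delta)$ in $H^{-2}\times C(\T_R)$. The Fourier transform shows that $\Delta_N\to\Delta$ in the norm resolvent sense. So with $A'=\Delta_N+V'-c^{(\delta)}$, the law of $(\xi_N,J(A'))$ is as close as we wish to that of $(\xi,J(\CA))$.

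On $\Omega$, identity~\eqref{eq:conj} gives
\[
 G:=(\lambda-\Delta_N-V+a_\lambda)^{-1}=e^{h_\lambda}\tilde K_\lambda^{h_\lambda}e^{-h_\lambda},\qquad|\tp(\Delta_N+V)-a_\lambda|\le\lambda/4,
\]
and likewise for the primed objects. Lemmas~\ref{lem:meyers}(i) and~\ref{lem:green}(ii) give $\|G-G'\|_{L^2\to L^2}\lesssim\|D\|_{20}$. By Lemma~\ref{lem:contraction}, this is at most $\lambda^{-3}$ outside an event of probability $O(\lambda^{-1})$.

Put $s=a'_\lambda-c^{(\delta)}$. Then $|s|\le\lambda$, because $|\tp A'|\le\lambda/2$ with probability close to one. Let $A=\Delta_N+V-a_\lambda+s$ and $z=\lambda+s$, so that $G=(z-A)^{-1}$ and $G'=(z-A')^{-1}$. We have
\[
 (i-A)^{-1}-(i-A')^{-1}=\big(1+(z-i)(i-A)^{-1}\big)(G-G')\big(1+(z-i)(i-A')^{-1}\big).
\]
Also $z-\tp A=\|G\|^{-1}\le2\lambda$, and similarly for $A'$. Hence $\|J(A)-J(A')\|\lesssim\lambda^2\|G-G'\|$, which is $O(\lambda^{-1})$ outside an event of probability $O(\lambda^{-1})$.

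So for each $\lambda$ we have found constants $a_\lambda-s$ for which the two laws in the statement are asymptotically at Prokhorov distance $o_\lambda(1)$. A diagonal choice $\lambda=\lambda(N)\to\infty$ gives $c_N$.
\end{proof}

\begin{proposition}\label{prop:uniform}
With these constants the heat kernels and the solutions converge as in Theorem~\ref{thm:main}(c).
\end{proposition}

\begin{proof}
Proposition~\ref{prop:resolvent} identifies the limits, so only tightness remains. Fix a large $\lambda$. The difference $c_N-a_\lambda$ is bounded in $N$, since both constants center $\tp\CA_N$. On $\Omega_\lambda\cap\{V=\xi_N\}$, with $h=h_\lambda$, we therefore have
\[
 e^{t(\CA_N-c_N)}=e^hT_te^{-h},\qquad T_t=e^{t(\LL_h+W)},\qquad\|W\|_\infty\le C_\lambda .
\]
By~\eqref{eq:modulus} and~\eqref{eq:Sigma}, the functions $h$ are asymptotically equicontinuous in probability on this event.

Let $t$ range over a compact subset of $(0,\infty)$. Then $T_{t/2}\colon L^1\to L^2$ is bounded by Lemma~\ref{lem:green}(i). The operators $(1-\LL_h)(\LL_h+W)^jT_{t/2}$, $j=0,1$, are bounded on $L^2$ by the spectral theorem. By Lemma~\ref{lem:meyers}(ii), $T_t$ and $\partial_tT_t$ are thus uniformly bounded from $L^1$ to $C^{1/4}$. Since the kernel of $e^{t(\CA_N-c_N)}$ is symmetric, it is tight in all three variables.

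For small times, Lemma~\ref{lem:green}(i) gives, for $t,r\le1$,
\[
 \|T_tf-f\|_\infty\le\sup_{|x-x'|\le r}|f(x)-f(x')|+C_\lambda tr^{-2}\|f\|_\infty .
\]
Applying this to $f=e^{-h}u_N^0$ gives tightness of $u_N$ up to $t=0$. Finally let $\lambda\to\infty$.
\end{proof}

\section{Necessity of the tail condition}\label{sec:nec}

In this section we use the unscaled lattice. Put $w_i=\beta_N\eta(i)$ and $\mathcal E(f)=-\sum_if(i)\Delta_\rw f(i)$; maxima are taken over $i\in[0,N)^d$. We need two standard facts for $d=2$. The function $f_n(i)=(1-\log_+|i|/\log n)_+$ satisfies $\mathcal E(f_n)\lesssim1/\log n$. And every $f$ satisfies
\begin{equation}\label{eq:logsob}
 f(0)^2\lesssim\log n\sum_{|i|\le n}\big(|\nabla f(i)|^2+n^{-2}f(i)^2\big),
\end{equation}
with unscaled differences. For $d=2$ call $i$ a \emph{peak} if $|w_i|>N^{-1/4}$. If $\P(|\eta|>s)=O(s^{-2})$, a site is a peak with probability $O(N^{-3/2})$. By a union bound, with probability tending to one the peaks in any given box of side $O(N)$ are at distance at least $4N^{1/10}$ from each other and from the origin.

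\begin{proposition}\label{prop:nec}
Consider the model on $\T_R$, or on the whole lattice with $\kappa$ of finite range. Suppose that for some $c_N$ and $T>0$ the solutions with $u_N^0=1$ are tight for locally uniform convergence on $[0,T]$. Then \Htail{} holds and $c_N=o(N^2)$.
\end{proposition}

\begin{proof}
Given $\alpha>0$, there is $t_0>0$ such that with probability at least $1-\alpha$ we have $\frac12\le u_N\le2$ up to time $t_0$, on the torus or on $[-2,2]^d$ respectively. We work on this event, and all limits are in probability. Put $U(i)=t_0^{-1}\int_0^{t_0}u_N(t,\eps i)\dd t$. Then
\begin{equation}\label{eq:U}
 -\Delta_\rw U=(w-\eps^2c_N)U+O(\eps^2/t_0).
\end{equation}
By tightness, the oscillation of $U$ over distances $o(N)$ tends to zero uniformly. So $\Delta_\rw U\to0$ uniformly, and $\max|w_i-\eps^2c_N|\to0$. Since $w_0\to0$ and $\alpha$ is arbitrary, $\eps^2c_N\to0$ and $\max|w_i|\to0$. For $d=3$ this is \Htail.

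For $d=2$ it gives $\P(|\eta|>s)=o(s^{-2})$, so the peaks are separated. Let $n=N^{1/10}$, let $\tau$ be the exit time of the walk $S$ from the ball of radius $n$, and let $G$ be the Green function of the walk started at $0$ and killed at $\tau$. Then $\sum_jG(j)=E\tau=\frac14E|S_\tau|^2\simeq n^2$ and $G(0)\ge1/\mathcal E(f_n)\gtrsim\log N$. Uniformly in $i$,
\[
 -\sum_jG(j)\Delta_\rw U(i+j)=U(i)-E\,U(i+S_\tau)\to0 .
\]
Insert~\eqref{eq:U}. The values of $w$ at sites other than peaks, and the error term, contribute $O(n^2N^{-1/4})\to0$. Taking $i=0$ gives $n^2\eps^2c_N\to0$. Taking for $i$ a peak then gives $G(0)w_iU(i)\to0$ uniformly. Hence $\ell_N\max|w_i|\to0$, which is \Htail.
\end{proof}

For the upper tail, the failure of convergence is not a matter of topology.

\begin{proposition}\label{prop:mass}
Suppose $\E\eta^2<\infty$ and $\limsup_{s\to\infty}\P(\eta>s)/\phi_d(s)>0$. Consider the model on $\T_1$ with $u_N^0=1$. Then $\log\langle u_N(t)\rangle$ is not tight, for any $t>0$ and any constants $c_N$.
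\end{proposition}

\begin{proof}
Let $\Lambda=\tp(\Delta_\rw+w)$. The positive $L^2$-normalized top eigenfunction has integral at least $\eps^{d/2}$. So
\[
 \log\langle u_N(t)\rangle=t(N^2\Lambda-c_N)+O(\log N).
\]
It suffices to find, for infinitely many $N$, two events of probability bounded below on which the values of $\Lambda$ are separated by $cN^{-1/5}$.

Fix $A>0$ and $B\ge2$, and let $F(s)=\P(\eta>s)$. There are $c_0>0$ and arbitrarily large $s$ with $F(s)\ge c_0\phi_d(s)$. As long as $F(s/B)>B^7F(s)$, replace $s$ by $s/B$. This increases $s^7F(s)$, which is large at the start, so the procedure stops at a large $s$. It also preserves $F(s)\ge c_0\phi_d(s)$. Now put $N=\lfloor(c_1/F(s))^{1/d}\rfloor$ and $\bar w=\beta_Ns/B$. For small $c_1>0$ we obtain
\[
 \bar w\ell_N\ge A,\qquad\P(\max w\le\bar w)\ge\tfrac12,\qquad\P(\max w>B\bar w)\ge c_1/2 .
\]

For $d=3$ we have $\max w-\sum_e\kappa(e)\le\Lambda\le\max w$. The choice $B=2$, $A=2\sum_e\kappa(e)$ finishes the proof.

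For $d=2$, the finite variance gives $\max w\to0$ in probability, and hence $\bar w\to0$. Let $n=e^{a/\bar w}$ for a small constant $a$, and take $A=20a$. Then $n\to\infty$ and $n\le N^{1/10}$. We may assume that the peaks are separated. If $\max w\le\bar w$, apply~\eqref{eq:logsob} around each peak. For small $a$ this gives $\Lambda\le n^{-2}+N^{-1/4}\le2n^{-2}$. If $w_i>B\bar w$, test with $f=f_{\sqrt n}(\cdot-i)$, for which $\mathcal E(f)\lesssim\bar w/a$ and $\sum f^2\lesssim n$. For large $B$ this gives $\Lambda\ge c\bar w/n-N^{-1/4}\ge3n^{-2}$. The gap is at least $n^{-2}\ge N^{-1/5}$.
\end{proof}

\section{Invariance principle on the whole lattice}\label{sec:whole}

We now let $\kappa$ have finite range and define $u_N$ on $\eps\Z^d$ by the Feynman--Kac formula. Put $q_2=4$ and $q_3=12$, so that $\beta_N^{q_d}=N^{-2d}$.

\begin{theorem}\label{thm:whole}
For i.i.d.\ $\eta(i)$ with an arbitrary non-degenerate law, the following are equivalent.
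\begin{enumerate}
\item[(a)] \Htail{} holds and $\P(\eta>s)=o(s^{-q_d})$.
\item[(b)] For some $c_N$ and $T>0$, the solutions with $u_N^0=1$ are finite with probability tending to one, and tight for locally uniform convergence on $[0,T]\times\R^d$.
\item[(c)] \Htail{} holds and, with the constants $c_N$ of Theorem~\ref{thm:main} for $R=1$, we have $u_N\Rightarrow u$ locally uniformly on $[0,\infty)\times\R^d$ for every bounded continuous initial condition.
\end{enumerate}
\end{theorem}

Assume (a) for the moment. Let $Q_r=[-r/2,r/2)^d$, and let $\tau_r$ be the exit time from $Q_r$. For finite range and $\|h\|_\infty\le1$ we have the standard bound (see~\cite{CKS,Ba})
\begin{equation}\label{eq:exit}
 P^h_x(\tau_r\le t)\le C\exp\big(-c\min(r^2/t,\,rN)\big),\qquad x\in Q_{r/2}.
\end{equation}
Let $V=\pi*\xi_N$, where $\pi=\delta_0$ or $\pi=\pi_\delta$ with $\delta\le\frac18$. Let $\Lambda_D$ be the top Dirichlet eigenvalue of $\Delta_N+V$ in $Q_{1/2}$, and let $m=m_N^\pi$ be a median of $\Lambda_D$. On a torus of side $R$ we use the variables $\eta(Nx)$, $x\in Q_R$. With $E_x$ referring to the walk generated by $\Delta_N$, put
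\[
 Z_r=\sup_{t\le T,\ x\in Q_{r/2}}E_x\Big[e^{\int_0^t(V(Y_s)-m)\dd s};\ \tau_r\le t\Big].
\]
Let $Z_r'$ be the same quantity on the torus of side $4r$.

\begin{lemma}\label{lem:loc}
For every $T$ we have $\limsup_N\sup_\pi\P(Z_r+Z'_r>1/r)\to0$ as $r\to\infty$ along powers of $2$.
\end{lemma}

\begin{proof}
Split the expectation according to $\tau_R\le t<\tau_{2R}$, with dyadic $R\ge r$. Let $\alpha>0$ be small, depending on $T$.

\emph{The range $R>N$.} By (a),
\[
 \sum_{R>N}(RN)^d\,\P(\beta_N\eta>\alpha R/N)=o(1)\sum_{R>N}(R/N)^{d-q_d}\to0 .
\]
So with probability tending to one, $V\le\alpha RN$ on $Q_{2R}$ for all these $R$. Testing with a fixed bump function shows that $m\ge-C$. By~\eqref{eq:exit}, the contribution of $R$ is at most $Ce^{-cRN/2}$.

\emph{The range $r\le R\le N$.} With probability tending to one, $\beta_N\eta\le1$ at all sites of $Q_{4N}$. Then $V\le\tilde V$ on $Q_{2R}$, where $\tilde V$ is the potential on $\T_{4R}^N$ built from
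\[
 \zeta=\big(\eta\vee(-A)\big)\wedge\beta_N^{-1},\qquad A=R^{-1/2}(\beta_N\ell_N)^{-1}.
\]
By (a), and by~\eqref{eq:trunc} with exponent $7$, we have $\theta_{20}^{20}\le o(N^{-d})+C\ell_N^{-20}R^{-13/2}$. Apply Proposition~\ref{prop:apriori} to $\tilde V$ with $p=20$ and $\lambda\in(\alpha R^2/4,\alpha R^2]$. Since $20\gamma_{20}\ge7/2$,
\[
 \P(\Omega_\lambda^c)\le C_\alpha\big(R^{-3}+o(1)(R/N)^d\,\ell(N/R)^{20}\big).
\]
The sum over $R$ is $O(r^{-3})+o(1)$.

Next we compare $a_\lambda$ with $m$. On $\Omega_\lambda$, test with $e^{h_\lambda}\chi$ for a fixed bump function $\chi$ in $Q_{1/2}$. By~\eqref{eq:conj},
\begin{equation}\label{eq:trial}
 \Lambda_D\ge a_\lambda-\lambda-C-C\big\langle(\tilde V-V)_+\1_{Q_{1/2}}\big\rangle .
\end{equation}
By \Htail, $\E(\tilde V-V)_+\le N^{d/2}\,\E(\eta_--A)_+\lesssim R^{3/2}$ on $Q_{1/2}$. Markov's inequality and the definition of $m$ now give $a_\lambda\le m+\lambda+CR^{3/2}$.

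On $\Omega_\lambda$, the Doob transform~\eqref{eq:conj} and~\eqref{eq:exit} bound the contribution of $R$ by
\[
 Ce^{(2\lambda+CR^{3/2})T}\sup_{x\in Q_{R/2}}P_x^{h_\lambda}(\tau_R\le T)\le Ce^{-cR^2/2},
\]
if $\alpha$ is small and $r$ is large. For $R=r$ the same estimate bounds $Z'_r$. Summing over $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whole}]
\emph{(a) implies (c).} Let $c_{N,R}$ be the constants of Theorem~\ref{thm:main} on $\T_R$, and let $u^{(R)}$ be the limiting solution there. In the setting of Section~\ref{sec:conv}, on $\Omega_\lambda$, both $\Lambda_D$ and the top eigenvalue on the torus lie within $\lambda+C$ of $a_\lambda$; argue as for~\eqref{eq:trial}. Hence $c_{N,R}-m_N^{\delta_0}$ is bounded in $N$, and $\limsup_N|c^{(\delta)}-m_N^{\pi_\delta}|$ is bounded in $\delta$.

We claim that $c_{N,R}-c_{N,1}\to0$. Let $a$ be a limit point. Start from $u^0=1$, and denote averages over $Q_{1/4}$ by a bar. The Feynman--Kac weights on $\T_R$ and $\T_1$ agree until $\tau_{1/2}$. By~\eqref{eq:conj} and~\eqref{eq:exit}, the remaining paths contribute at most $Ce^{-c\min(1/t,N)}$ for $t\le1$, with probability at least $0.9$. The solutions on both tori converge jointly with $\xi_N$ to functions of $\xi$, and so they converge jointly. Thus
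\[
 |e^{at}\bar u^{(R)}(t)-\bar u^{(1)}(t)|\le Ce^{-c/t}
\]
with probability at least $0.9$. The same argument for $\pi_\delta$, with $N\to\infty$ and then $\delta\to0$, gives this bound with $a$ replaced by $0$. Since $\bar u^{(R)}(t)\to1$ as $t\to0$, it follows that $|e^{at}-1|\lesssim e^{-c/t}$ for small $t$. So $a=0$.

Now let $u^0$ be bounded and continuous. On $\T_{4r}$ use a continuous initial condition with the same bound that agrees with $u^0$ on $Q_{2r}$, and renormalize with $c_{N,1}$. On $[0,T]\times Q_{r/2}$ the two lattice solutions differ by at most $C(Z_r+Z_r')$, and the one on the torus converges to $u^{(4r)}$.

For $\pi=\pi_\delta$, Donsker's theorem and Fatou's lemma transfer the bound of Lemma~\ref{lem:loc} to the Brownian Feynman--Kac formula with potential $\xi_\delta-c^{(\delta)}$, uniformly in $\delta$. Letting $\delta\to0$ shows that $u^{(4r)}\to u$ locally uniformly in probability as $r\to\infty$. Lemma~\ref{lem:loc} for $\pi=\delta_0$ now gives (c). Clearly (c) implies (b).

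\emph{(b) implies (a).} By Proposition~\ref{prop:nec}, \Htail{} holds and $c_N=o(N^2)$. Suppose that $\P(\eta>s)\ne o(s^{-q_d})$. Then for every $A$ there are infinitely many $N$ for which, with probability bounded below, some site $i$ with $|i|_\infty\le N^2$ has $\beta_N\eta(i)>A$.

Condition on the first such site in a fixed enumeration, and join it to the origin by a nearest neighbor path with $n\le dN^2$ steps. With conditional probability at least $\frac12$, the average of $\beta_N\eta_-$ along the path is at most $1$. The unscaled walk makes exactly these steps before time $N^2T/2$, and then rests until time $N^2T$, with probability at least $e^{-C_TN^2}$. Given this event, the times spent at the $n+1$ sites before $N^2T/2$ are exchangeable. So Jensen's inequality gives
\[
 u_N(T,0)\ge\exp\big(N^2((A-1)T/2-C_T-o(1))\big).
\]
For large $A$ this contradicts tightness.
\end{proof}

\section{Martingale potentials and the constant in dimension two}\label{sec:mart}

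Let $d=2$ and $R=1$. The following hypothesis is implied by that of~\cite{CGP}, even if their $p>6$ is lowered to $p>2$.
\begin{description}
\item[(H$_{\mathrm{mart}}$)] In some enumeration of the sites, the $\eta_N(i)$ are martingale differences with conditional variance $1$. Moreover $\P(|\eta_N(i)|>s\,|\,\text{past})\le\Phi(s)$ for a fixed function $\Phi=o(\phi_2)$.
\end{description}
Let $\omega_N(k)=N^2\omega(2\pi k/N)$ be the symbol of $-\Delta_N$, where $k\in\Z^2/N\Z^2$. We normalize $\CA$ by $c^{(\delta)}=\sum_{k\ne0}|\hat\rho(\delta k)|^2/(4\pi^2|k|^2)$.

\begin{theorem}\label{thm:mart}
Assume (H$_{\mathrm{mart}}$) and $\sum_e\kappa(e)|e|^3<\infty$, and put $c_N=\sum_{k\neq0}\omega_N(k)^{-1}$. Then $J(\CA_N-c_N)\Rightarrow J(\CA)$. In particular, $u_N\Rightarrow u$ in $C([0,T],L^2)$ whenever $u^0_N\to u^0$ in $L^2$. In the i.i.d.\ case these constants can be used in Theorems~\ref{thm:main} and~\ref{thm:whole}.
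\end{theorem}

\begin{proof}
Write $\ell=\ell_N$. Truncate the potential at height $N/\ell$ and subtract conditional means. This gives martingale differences $\zeta_y$, and with probability tending to one $V=N\zeta$ differs from $\xi_N$ by $o(1)$ uniformly. Integrating the tail bound as for~\eqref{eq:trunc}, we find that the conditional variances and moments satisfy, uniformly,
\begin{equation}\label{eq:mom}
 1\ge\sigma_y^2=1-o(\ell^{-1}),\qquad N^2\,\E\big[|\eps\zeta_y|^p\,\big|\,\text{past}\big]=o(\ell^{-p})\quad(p>2).
\end{equation}
The martingale central limit theorem gives $V\Rightarrow\xi$.

\emph{The linear solution.} Let $X_\mu=K^0_\mu V$, $G=K^0_1(0,\cdot)$ and $X=X_1=\sum_y\eps\zeta_yG(\cdot-y)$. The Burkholder--Rosenthal inequality gives~\eqref{eq:point} for $X_\mu(x)$, with $p=4$ and $\theta_4=o(\ell^{-1})$. Since $X_\mu-X_{4\mu}=3\mu K^0_\mu X_{4\mu}$, Lemma~\ref{lem:green}(ii) yields
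\[
 \E\|X_\mu\|_\infty\lesssim\sum_{\mu'\ge\mu}\mu'^{1/4}\,\E\|X_{\mu'}\|_4\lesssim\mu^{-1/4}+o(1).
\]
As $X=X_\mu+(\mu-1)K_1^0X_\mu$, the sequence $X$ is tight in $C(\T_1)$. By orthogonality it is also bounded in $L^2(\P;H^{7/8})$. Here and below, lattice Sobolev norms are defined by the discrete Fourier transform.

\emph{The transformed potential.} Let $\psi=e^X$ and $\hat c_N=\sum_k\omega_N(k)(1+\omega_N(k))^{-2}\simeq\ell$. By~\eqref{eq:doob},
\[
 \Delta_N+V-\hat c_N=\psi\,(\LL_X+X+\Gamma_0+\Gamma_1-\hat c_N)\,\psi^{-1},\qquad\Gamma_0=\tfrac12\sum_e\kappa(e)(\nabla_eX)^2,
\]
where $\|\Gamma_1\|_1\lesssim e^{2\|X\|_\infty}\eps\|\nabla X\|_3^3$. The Hausdorff--Young inequality gives $\|\nabla G\|_3^3\lesssim N$. So by Burkholder--Rosenthal,
\[
 \eps\,\E\|\nabla X\|_3^3\lesssim\eps\ell^{3/2}+o(\ell^{-3}).
\]

Let $k_0=\frac12\sum_e\kappa(e)(\nabla_eG)^2$, whose integral is $\hat c_N$. Expand $\Gamma_0$ as a double sum over sites, and call $Q$ its off-diagonal part. By~\eqref{eq:mom},
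\[
 \Gamma_0=\hat c_N+Q+\nu+o(1),\qquad\nu=\sum_y\eps^2(\zeta_y^2-\sigma_y^2)k_0(\cdot-y),
\]
with a uniform error. Each Fourier coefficient of $\nu$ has second moment $\ell^2o(\ell^{-4})$. Hence $\E\|\nu\|_{H^{-1}}^2=o(\ell^{-1})$. Using the orthogonality of martingale differences twice, we get
\[
 \E|\hat Q(m)|^2\lesssim\sum_k\frac1{(1+\omega_N(k))(1+\omega_N(m-k))}\lesssim\frac{\log(2+|m|)}{1+|m|^2}.
\]
So $Q$ is bounded in $L^2(\P;H^{-s})$ for all $s>0$. The same estimate shows that restricting $G$ to frequencies $|k|\le M$ changes each $\hat Q(m)$ by $o_M(1)$ in $L^2(\P)$. After this restriction, $Q$ is a polynomial in finitely many Fourier coefficients of $V$, minus a diagonal sum that converges to a constant by~\eqref{eq:mom}. Thus, jointly with $V$, we have $X\Rightarrow X_\infty=(1-\Delta)^{-1}\xi$ uniformly, and $Q$ converges in $H^{-1/4}$ to the Wick square $Q_\infty$ of $\nabla X_\infty$.

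\emph{Form bounds.} On the lattice $\|f\|_\infty^2\lesssim\ell\|f\|_{H^1}^2$. Moreover, a product of at most four functions bounded in $H^{7/8}$ is bounded in $H^{1/2}$. In the following estimates the implicit constants are tight random variables independent of $f$, and $o(\cdot)$ is meant in probability. First,
\[
 |\langle Q\psi^2f^2\rangle|\lesssim\|f\|_{H^{7/8}}^2,\qquad|\langle\Gamma_1\psi^2f^2\rangle|=o(1)\|f\|_{H^1}^2 .
\]
For $\|f\|_{H^1}=1$ we also have
\[
 \|f^2\nabla X\|_2^2\lesssim\langle\Gamma_0f^4\rangle\lesssim\ell+\|\nu\|_{H^{-1}}\|f\|_\infty^3\lesssim\ell .
\]
Hence $\|\psi^2f^2\|_{H^1}\lesssim\ell^{1/2}$, and $\langle\nu\psi^2f^2\rangle=o(1)$. Altogether,
\[
 -\langle\psi f\,(\Delta_N+V-\hat c_N)\psi f\rangle=-\langle\psi^2f\LL_Xf\rangle-\langle(X+Q)\psi^2f^2\rangle+o(1)\|f\|_{H^1}^2 .
\]

Pass to an almost surely convergent representation. After adding a multiple of $\|f\|_2^2$, these forms are uniformly equivalent to $\|f\|_{H^1}^2$. They converge to
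\[
 \int e^{2X_\infty}|\nabla f|^2-\big\langle X_\infty+Q_\infty,\,e^{2X_\infty}f^2\big\rangle
\]
in the sense of Mosco: the lower bound follows from weak lower semicontinuity for each $\nabla_e$, and smooth functions serve as recovery sequences. By Rellich's theorem, the resolvents converge in norm and the top eigenvalues converge.

The same transform applies to $\Delta+\xi_\delta-\hat c^{(\delta)}$ with $\hat c^{(\delta)}=\E|\nabla(1-\Delta)^{-1}\xi_\delta(0)|^2$, and gives the same limiting form as $\delta\to0$. By dominated convergence, $c_N-\hat c_N$ and $c^{(\delta)}-\hat c^{(\delta)}$ have the same finite limit. This proves $J(\CA_N-c_N)\Rightarrow J(\CA)$. For i.i.d.\ potentials, the convergence of the top eigenvalue determines $c_N$ up to $o(1)$, which gives the last assertion.
\end{proof}

\end{document}
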